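\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\ol}{\overline}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Sharp Thresholds for Convergence and Chaos\\ in the EIP-1559 Fee Market}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
EIP-1559 prices Ethereum's block space with a base fee that reacts to the load of the previous block. Leonardos, Monnot, Reijsbergen, Skoulakis and Piliouras gave a sufficient bound on the step-size $d$ for this fee to converge. They also showed that every step-size is Li-Yorke chaotic for some distribution of valuations. We sharpen both results.

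We find the exact step-size threshold for global convergence, for every distribution and demand level. If the density $f$ has $f^{-5/16}$ convex, the condition is $d\eta\le2$, where $\eta$ is the elasticity of demand at equilibrium. The exponent $5/16$ is optimal. In the other direction, \emph{every} sufficiently concentrated distribution is Li-Yorke chaotic, and we determine the optimal concentration bound. We also give conditions under which almost every trajectory is chaotic. For uniform valuations at Ethereum's step-size, with enough users to fill a block, the fee converges if $\eta\le16$, has an attracting cycle of period two if $16<\eta\le16\frac19$, and is chaotic from almost every starting point if $\eta>16\frac19$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Space in a blockchain is scarce, and the protocol must price it without knowing what users are willing to pay. Ethereum's answer is EIP-1559 \cite{eip}. Each block posts a \emph{base fee}, which rises after a block that is more than half full and falls after one that is less than half full. A step-size $d$, equal to $1/8$ in Ethereum, limits the relative change. The mechanism has good incentive properties as long as the base fee is not excessively low \cite{rough}, so it matters whether the fee settles at the market-clearing price $b^*$.

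Leonardos, Monnot, Reijsbergen, Skoulakis and Piliouras \cite{source} studied this question in a non-atomic model with valuation distribution $F$ and $\lambda$ blocks' worth of arrivals per round. For $\lambda=1$ and bounded valuations, they proved global convergence for step-sizes up to
\begin{equation}\label{eq:dF}
d_F=\inf_{b\ne b^*}\frac{(b^*/b)^2-1}{1-2F(b)}.
\end{equation}
They also constructed, for each step-size, a uniform distribution for which the fee is Li-Yorke chaotic. Ferreira, Moroz, Parkes and Stern \cite{ferreira} gave other sufficient conditions for stability, under Lipschitz and concavity assumptions. Leonardos, Reijsbergen, Monnot and Piliouras \cite{opt} bounded the average block size whether or not the fee converges. Recently, Zhou, Xiao, Wang, Cheng and Zhang \cite{zhou} used the linearized condition $d\eta<2$, with $\eta$ the demand elasticity, as the baseline for a study of coupled chains.

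These conditions are either only sufficient or only local. Moreover, Li-Yorke chaos concerns a set of trajectories that may have measure zero. This leaves two questions: \textit{Exactly when does the base fee converge? When it does not, which markets are chaotic, and is the chaos seen from a typical starting fee?}

\medskip
{\bf Our results.}
Theorem~\ref{thm:exact} replaces \eqref{eq:dF} by a necessary and sufficient condition, valid for all $F$ and $\lambda$. The exact threshold can exceed $d_F$ by an arbitrarily large factor. Theorem~\ref{thm:elastic} evaluates it for a large class: if $f^{-5/16}$ is convex, all trajectories converge if and only if $d\eta\le2$. The class contains every log-concave density and many heavy-tailed ones. The statement is false for every larger exponent.

On the side of instability, Theorem~\ref{thm:chaos} shows that for $\lambda\ge1$ every distribution supported in $[L,U]$ with
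\[
U/L\le\min\{1+d,\ 1/(1-d^2)\}
\]
is Li-Yorke chaotic, and that this constant is optimal. The theorem covers $\lambda<1$ as well. Unlike convergence, chaos has no threshold in $d$, because increasing the step-size can remove it (Proposition~\ref{prop:nonmono}). Theorem~\ref{thm:observable} gives a condition under which almost every trajectory has a positive Lyapunov exponent and an absolutely continuous limiting distribution. Finally, Theorem~\ref{thm:uniform} locates the transitions from convergence to period two to such chaos for uniform valuations, at all demand levels and all $d\le3/10$. It explains the abrupt transition in the numerical diagrams of \cite{source}.

Several ideas come from one-dimensional dynamics. That convergence is equivalent to the absence of period two is a theorem of Coppel \cite{coppel}. Deducing global from local stability by comparison with an extremal map is familiar from population models \cite{cull}. Price adjustment with capped rates was introduced by Weddepohl \cite{wedd}. For his exchange economy, Foroni, Avellone and Panchuk \cite{fap} and Foroni \cite{foroni} used border-collision bifurcations to explain a sudden onset of chaos. The same mechanism is at work in Theorem~\ref{thm:uniform}, where we prove chaos on the whole parameter range beyond the collision, apart from explicit resonances.

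\section{Model}\label{sec:model}

We use the non-atomic model of \cite{source}.

\subsection{Base Fee Dynamics}

Blocks have capacity $T$ and target load $T/2$. In each round a mass $\lambda T$ of users arrives, with $\lambda>1/2$. Their valuations have a continuous distribution function $F$ with $F(0)=0$. We assume that the support is an interval, on which $F$ is strictly increasing, and write $\ol F=1-F$. Users transact if their valuation covers the base fee. For a step-size $d\in(0,1)$ and $b_0>0$, the fee evolves by $b_{t+1}=g(b_t)$, where
\begin{equation}\label{eq:map}
g(b)=b\,(1+d\,h(b)),\qquad h(b)=\min\{1,\,2\lambda\ol F(b)-1\}.
\end{equation}
The model of \cite{source} also has a minimum tip $\epsilon$. It is removed by subtracting $\epsilon$ from all valuations, discarding users whose valuation becomes negative, and rescaling $\lambda$.

The function $h$ has a unique zero $b^*$, given by $\ol F(b^*)=1/(2\lambda)$. The fee rises below $b^*$ and falls above it. Put
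\[
\alpha=d\min\{1,2\lambda-1\},\qquad \tau=1+\alpha .
\]
Then $(1-d)b\le g(b)\le\tau b$ and $\tau(1-d)<1$. For $\lambda\ge1$ we simply have $\tau=1+d$.

\subsection{Window and Elasticity}

There are $0\le\ell<b^*<r\le\infty$ such that $g(b)=\tau b$ for $b\le\ell$, $g(b)=(1-d)b$ for $b\ge r$, and $h$ is strictly decreasing in between. We call $[\ell,r]$ the \emph{window}. It is the range of fees over which the block load responds to the price, and it lies in the support of $F$.

If $F$ has a density $f$ that is continuous at $b^*$, the \emph{elasticity} of demand at equilibrium is
\[
\eta=\frac{b^*f(b^*)}{\ol F(b^*)}=2\lambda b^*f(b^*),\qquad\text{so that}\qquad g'(b^*)=1-d\eta .
\]
Changing the unit of currency does not affect $\eta$, so we may normalize $b^*=1$.

\section{Analysis}\label{sec:analysis}

\subsection{Preliminaries}

Every orbit stays between $\min\{b_0,(1-d)b^*\}$ and $\max\{b_0,\tau b^*\}$. An orbit that eventually remains on one side of $b^*$ is eventually monotone, so it converges to $b^*$. We need two further facts.

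\begin{lemma}\label{lem:realize}
Fix $\lambda$, $d$ and $0<L<\ell<r<\infty$. Let $g$ be continuous, with $g(b)/b$ equal to $\tau$ on $(0,\ell]$, strictly decreasing on $[\ell,r]$, and equal to $1-d$ on $[r,\infty)$. Then $g$ is the map \eqref{eq:map} of a distribution supported in $[L,r]$.
\end{lemma}

\begin{proof}
Define $h$ by $g(b)=b(1+dh(b))$ and set $\ol F=(1+h)/(2\lambda)$ on $[\ell,\infty)$. If $\lambda>1$, spread the remaining mass $1-1/\lambda$ uniformly over $[L,\ell]$.
\end{proof}

In particular, on the window we may interpolate linearly between nodes $(b_i,g(b_i))$ whose ratios $g(b_i)/b_i$ decrease strictly from $\tau$ to $1-d$.

\begin{lemma}\label{lem:trap}
Suppose that $0<\ell<r<\infty$ and that $g$ is non-increasing on the window. Let $M=\tau\ell$ and $N=g(\min\{M,r\})$. Then $X=[N,M]$ is invariant and every orbit enters it.
\end{lemma}

\begin{proof}
We have $b\le g(b)\le M$ on $(0,b^*]$ and $N\le g(b)\le b$ on $[b^*,M]$. Hence $X$ and $(0,M]$ are invariant. No orbit stays strictly on one side of $b^*$ forever: it would converge to $b^*$, near which $g$ is non-increasing. So every orbit visits $(0,b^*]$, and afterwards $[b^*,M]$.
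\end{proof}

\subsection{Convergence to Equilibrium}

The threshold compares the distance between two fees with the value of the excess demand at each of them. For $0<x<b^*<y$, let
\[
D(x,y)=\frac{y-x}{\min\{x\,h(x),\ y\,|h(y)|\}},\qquad d^*=\inf_{0<x<b^*<y}D(x,y).
\]
These quantities depend on $F$ and $\lambda$ but not on $d$.

\begin{theorem}\label{thm:exact}
For all $F$, $\lambda>1/2$ and $d\in(0,1)$, the following are equivalent:
\begin{enumerate}[label=(\alph*),nosep]
\item every orbit converges to $b^*$;
\item there is no orbit of period two;
\item $d<D(x,y)$ for all $0<x<b^*<y$.
\end{enumerate}
Thus global convergence holds for $d<d^*$ and fails for $d>d^*$. At $d=d^*$ it holds if and only if the infimum is not attained.
\end{theorem}

\begin{proof}
The inequality $d\ge D(x,y)$ says precisely that
\begin{equation}\label{eq:cross}
g(x)\ge y\quad\text{and}\quad g(y)\le x .
\end{equation}
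Clearly (a) implies (b).

Suppose that (c) fails, so that \eqref{eq:cross} holds for some pair. Choose $x'\in[x,b^*)$ with $g(x')=y$. Then $g^2(x')\le x'$, whereas $g^2(b)>b$ for $b<b^*/2$. So $g^2$ has a fixed point in $(0,b^*)$, and (b) fails.

Finally, suppose that some orbit does not converge, and let $b_-<b_+$ be its lower and upper limits. It visits both sides of $b^*$ infinitely often. In each run of consecutive terms above $b^*$, the first term is the largest. Apart from the initial run, that term is the image of a term below $b^*$. Passing to a subsequence gives $b_+=g(x)$ with $x\in[b_-,b^*]$. In the same way, $b_-=g(y)$ with $y\in[b^*,b_+]$. If $x$ or $y$ were equal to $b^*$, these relations would force $b_-=b_+$. Hence $x<b^*<y$ and \eqref{eq:cross} holds, so (c) fails.
\end{proof}

Letting $x,y\to b^*$ symmetrically gives $d^*\le2/\eta$. The inequality can be strict, since a narrow window makes $d^*$ small however small $f(b^*)$ is. We next find the optimal concavity assumption that forces equality.

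\begin{theorem}\label{thm:elastic}
Suppose that $F$ has a density $f$, positive in the interior of its support, such that $f^{-5/16}$ is convex there. Then, for all $\lambda>1/2$ and $d\in(0,1)$, every orbit converges to $b^*$ if and only if $d\eta\le2$.

The exponent is optimal. For every $\rho>5/16$ there are a density with $f^{-\rho}$ convex and a step-size with $d\eta<2$ such that, for $\lambda=1$, the dynamics have an orbit of period two.
\end{theorem}

The proof compares $f$ with the densities for which $f^{-\rho}$ is affine. For $p\in(0,1)$ and $\beta\in\mathbb R$, define
\[
P(w)=1+\frac{(1-\beta w)^{-p}-1}{2p\beta}\qquad\text{on }\{w:\beta w<1\},
\]
with $P(w)=1+w/2$ if $\beta=0$. This function increases, and its range is $J=\{b:1+2p\beta(b-1)>0\}$. Its inverse $\Phi$ satisfies
\begin{equation}\label{eq:Phi}
\Phi(1)=0,\qquad \Phi'(b)=2\bigl(1+2p\beta(b-1)\bigr)^{-(1+p)/p}.
\end{equation}

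\begin{lemma}\label{lem:ineq}
Let $\Delta(q)=P(1-1/q)-qP(1-q)$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $p=5/11$, then $\Delta(q)>0$ for every $\beta$ and every $q\in(1,2)$ at which it is defined.
\item If $p>5/11$, then for some $\beta$ we have $\Delta(q)<0$ for all $q>1$ close to $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Theta$ have the $\mathrm{Beta}(1+p,1-p)$ distribution, so that $\E\Theta^j=(1+p)(2+p)\cdots(j+p)/(j+1)!$. Comparing power series and continuing analytically gives
\[
P(w)=1+\frac w2\,\E\frac1{1-\beta w\Theta}.
\]
Put $s=\beta(q-1)\Theta$, $\zeta=2\beta\Theta-1$ and $\kappa=\bigl(\frac{q-1}{q+1}\bigr)^2$. Then $1-\kappa\zeta^2=4(q-s)(1+s)/(q+1)^2>0$, and
\begin{equation}\label{eq:Delta}
\Delta(q)=\frac{q-1}2\,\E\Bigl[\frac1{q-s}+\frac q{1+s}-2\Bigr]
=(q-1)\,\kappa\;\E\,\frac{\zeta(\zeta-1)}{1-\kappa\zeta^2}.
\end{equation}
As $q\downarrow1$, the last expectation tends to
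\[
\E[\zeta(\zeta-1)]=2-3(1+p)\beta+\tfrac23(1+p)(2+p)\beta^2 .
\]
This quadratic in $\beta$ has discriminant $(1+p)(11p-5)/3$, which proves (ii).

For (i), write $\beta=\frac{11}{12}(1+v)$. The first four moments of $\beta\Theta$ are $\frac23(1+v)$, $\frac12(1+v)^2$, $\frac{19}{48}(1+v)^3$ and $\frac{931}{2880}(1+v)^4$. They give
\[
\E[\zeta(\zeta-1)]=2v^2,\qquad
\E[\zeta^3(\zeta-1)]=\frac{1-26v+v^2(276+874v+931v^2)}{180}\ge\frac{1-26v}{180},
\]
where we used $874^2<4\cdot276\cdot931$.

Let $\omega=\zeta^2-1/3$ and $\nu=\kappa/(1-\kappa/3)$. Since $\kappa<1/9$, we have $0<\nu<3/26$. Also $1-\kappa\zeta^2=(1-\kappa/3)(1-\nu\omega)$, and
\[
\frac{\zeta(\zeta-1)}{1-\nu\omega}=\Bigl(1-\frac\nu3\Bigr)\zeta(\zeta-1)+\nu\zeta^3(\zeta-1)+\nu^2\,\frac{\zeta(\zeta-1)\omega^2}{1-\nu\omega}.
\]
The last term can be negative only if $0<\zeta<1$. In that range $1-\nu\omega\ge12/13$ and $\zeta(1-\zeta)\omega^2\le1/36$. The second bound is immediate if $|\omega|\le1/3$. Otherwise it follows from $\zeta(1-\zeta)\le(1-\zeta^2)/2$ and $\frac12(\frac23-\omega)\omega^2\le\frac{16}{729}$. Taking expectations and using $2(1-\nu/3)\ge1$, we obtain
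\[
\E\,\frac{\zeta(\zeta-1)}{1-\nu\omega}\ \ge\ v^2+\frac{\nu(1-26v)}{180}-\frac{13\nu^2}{432}
\ \ge\ \frac\nu{180}-\nu^2\Bigl[\Bigl(\frac{13}{180}\Bigr)^2+\frac{13}{432}\Bigr].
\]
The bracket is less than $1/26$, and $\nu/26<3/676<1/180$. So the right-hand side is positive, and \eqref{eq:Delta} gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elastic}]
If $d\eta>2$, then $d>d^*$ and convergence fails. Suppose that $d\eta\le2$. Normalize $b^*=1$ and let $p=5/11$, so that $(1+p)/p=16/5$. A supporting line of $f^{-5/16}$ at $1$ provides a $\beta$ with $f\le f(1)\Phi'/2$ on $J$. Hence
\[
d\,|h(b)|\le2\lambda d\,|F(b)-F(1)|\le|\Phi(b)|\qquad\text{for positive }b\in J.
\]
Suppose that $x<1<y$ is an orbit of period two, and let $q=y/x\in(1,2)$. Then $dh(x)=q-1$ and $dh(y)=1/q-1$.

If $y\in J$, then $0<1-1/q\le\Phi(y)$, so $P(1-1/q)$ is defined and is at most $y$. If $y\notin J$, then $\beta<0$. In that case $P$ is defined at every $w>0$ and all its values are below $y$, so the same conclusion holds. Symmetrically, $P(1-q)$ is defined and is at least $x$. Thus $\Delta(q)\le y-qx=0$, contradicting Lemma~\ref{lem:ineq}(i). Theorem~\ref{thm:exact} now gives convergence.

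For optimality we may assume $\rho<1/2$, because convexity of $f^{-\rho}$ is preserved when $\rho$ increases. Let $p=\rho/(1-\rho)\in(5/11,1)$, and take $\beta$ from Lemma~\ref{lem:ineq}(ii). For a small $d_0>0$, let $F=(1+\Phi/d_0)/2$ on $[P(-d_0),P(d_0)]$, and let $\lambda=1$. By \eqref{eq:Phi}, $f^{-\rho}$ is affine, $b^*=1$ and $d_0\eta=2$. For $q>1$ close to $1$, put $x=P(1-q)$ and $y=P(1-1/q)$. At step-size $d_0$ we have $g(x)=qx>y$ and $g(y)=y/q<x$. Hence $d^*\le D(x,y)<d_0$, and any $d\in(d^*,d_0)$ has the required properties.
\end{proof}

\begin{example}\label{ex:class}
Theorem~\ref{thm:elastic} applies to all log-concave densities, including the uniform, exponential and truncated normal ones. Differentiating twice shows that it also applies to Pareto laws of index at least $11/5$, and to lognormal laws whose logarithm has variance at most $5/4$. For all of these, EIP-1559 with $d=1/8$ converges globally exactly when $\eta\le16$.

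For the uniform law on $[1-w/2,1+w/2]$ and $\lambda=1$, the bound of \cite{source} is $d_F=w(4+w)/(2+w)^2$. The exact threshold is $w$.
\end{example}

\subsection{Instability and Chaos}

\subsubsection{Two Notions of Chaos}

\begin{definition}[Li-Yorke chaos]
As in \cite{source}, we call $g$ \emph{Li-Yorke chaotic} if it has periodic points of every period and an uncountable scrambled set. A set is \emph{scrambled} if any two distinct points $x,y$ in it satisfy $\liminf_t|g^t(x)-g^t(y)|=0<\limsup_t|g^t(x)-g^t(y)|$.
\end{definition}

\begin{theorem}[Li and Yorke \cite{ly75}]\label{thm:ly}
A continuous self-map $g$ of an interval is Li-Yorke chaotic if some point $x_0$ satisfies $g^3(x_0)\le x_0<g(x_0)<g^2(x_0)$.
\end{theorem}

The second notion describes typical trajectories.

\begin{definition}[Observable chaos]
We call $g$ \emph{observably chaotic} if it has finitely many ergodic, absolutely continuous invariant probability measures such that, for Lebesgue-almost every $b_0>0$:
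\begin{enumerate}[label=(\roman*),nosep]
\item the empirical distribution of $b_0,\dots,b_{n-1}$ converges weakly to one of these measures;
\item the Lyapunov exponent $\lim_n\frac1n\ln|(g^n)'(b_0)|$ exists and is positive.
\end{enumerate}
\end{definition}

\begin{theorem}[Lasota and Yorke \cite{lasota}, Li and Yorke \cite{ly78}]\label{thm:acip}
Let $g$ be a continuous self-map of a compact interval that is $C^2$ on each of finitely many closed subintervals covering it. Suppose that $\inf|(g^n)'|>1$ for some $n$, where a finite set of points is excluded. Then $g$ has finitely many ergodic, absolutely continuous invariant probability measures. Each is equivalent to Lebesgue measure on its support, which is a finite union of intervals. Almost every orbit enters one of these supports.
\end{theorem}

The general case follows from the case $n=1$ by applying it to $g^n$ and averaging the resulting measures under $g$.

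\subsubsection{Li-Yorke Chaos for All Concentrated Valuations}

\begin{lemma}\label{lem:three}
Suppose that $g(y)<x<y\le g(x)$ and $g^2(y)\le x$. Then $g$ is Li-Yorke chaotic. The hypothesis holds in particular if $x<y\le g(x)$ and $\tau g(y)\le x$.
\end{lemma}

\begin{proof}
The hypothesis gives $x<b^*<y$. Choose $x_1\in[x,b^*)$ with $g(x_1)=y$. Since $g(g(y))\le x_1<g(x)$, there is an $x_0\in[g(y),x]$ with $g(x_0)=x_1$. Then $g^3(x_0)=g(y)\le x_0<x_1<y$, and Theorem~\ref{thm:ly} applies. The last claim follows from $g(b)\le\tau b$.
\end{proof}

\begin{theorem}\label{thm:chaos}
Fix $\lambda>1/2$ and $d\in(0,1)$, and let
\[
R=\min\Bigl\{\tau,\ \frac1{\tau(1-d)}\Bigr\}>1 .
\]
\begin{enumerate}[label=(\roman*),nosep]
\item If the window satisfies $r\le R\ell$, the dynamics are Li-Yorke chaotic. In particular, this holds for every distribution supported in $[L,U]$ with $U\le RL$.
\item If $U>RL>0$, there is a distribution supported in $[L,U]$ for which every orbit converges to $b^*$ or to an orbit of period two.
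\end{enumerate}
\end{theorem}

\begin{proof}
For (i), we have $g(\ell)=\tau\ell\ge r$ and $\tau g(r)=\tau(1-d)r\le\ell$. Apply Lemma~\ref{lem:three} with $x=\ell$ and $y=r$.

For (ii), take $r=U$ and $\ell>L$ with $r>R\ell$. We construct $g$ by Lemma~\ref{lem:realize}, in two cases.
\begin{itemize}[leftmargin=*]
\item $r>\tau\ell$. Choose $c\in(\tau\ell,r)$ and interpolate between $(\ell,\tau\ell)$, $(c,c)$ and $(r,(1-d)r)$. Then $b^*=c$ and $g$ maps $(0,c]$ into itself. Every orbit eventually stays on one side of $b^*$, so it converges.
\item $r\le\tau\ell$. Then $\tau(1-d)r>\ell$. Put $x=(1-d)r$ and $y=\tau x$, so that $x<\ell<y<r$. Choose $c\in(\ell,y)$ and interpolate between $(\ell,\tau\ell)$, $(c,x)$ and $(r,x)$. By Lemma~\ref{lem:trap}, every orbit enters $[x,\tau\ell]$. On $[\ell,c]$ the map is affine with slope less than $-1$, so every orbit other than $b^*$ leaves this interval. The interval $[x,\ell]$ is mapped into $[c,\tau\ell]$. There $g^2(b)=\max\{y,\tau(1-d)b\}$, with $\tau(1-d)<1$. Hence every orbit lands on $b^*$ or on the cycle $\{x,y\}$.\qedhere
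\end{itemize}
\end{proof}

For $d=1/8$ and $\lambda\ge1$, the optimal ratio is $R=64/63$.

\begin{remark}
The first construction also shows how far \eqref{eq:dF} can be from the truth. With $\lambda=1$, evaluating \eqref{eq:dF} at $b=r$ gives $d_F\le1-(c/r)^2$. This tends to $0$ as $c\uparrow r$, although all orbits converge at the fixed step-size $d$.
\end{remark}

High demand concentrates the relevant valuations, even if $F$ itself is spread out.

\begin{corollary}\label{cor:demand}
Suppose that $F$ has bounded support, or that $\ol F(\kappa b)/\ol F(b)\to0$ as $b\to\infty$ for every $\kappa>1$. Then, for every $d\in(0,1)$, the dynamics are Li-Yorke chaotic for all sufficiently large $\lambda$.
\end{corollary}

\begin{proof}
For $\lambda>1$ we have $\ol F(\ell)=1/\lambda$, and $R$ does not depend on $\lambda$. Fix $\kappa\in(1,R)$ and let $y=\kappa\ell$, so that $\ell<y<g(\ell)$. As $\lambda\to\infty$, either hypothesis gives $h(y)=2\ol F(\kappa\ell)/\ol F(\ell)-1\to-1$. Hence $\tau g(y)/\ell\to\kappa\tau(1-d)<1$, and Lemma~\ref{lem:three} applies.
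\end{proof}

Some condition on the tail is needed. A Pareto law with index in $[11/5,2/d]$ has $\eta$ equal to its index, so it converges at every demand level by Theorem~\ref{thm:elastic}.

One might hope for an analogue of Theorem~\ref{thm:exact}, namely a step-size that separates the chaotic regime from the rest. In general there is none.

\begin{proposition}\label{prop:nonmono}
For all $\lambda>1/2$ and $0<d_1<d_2<1$, there is a distribution that is Li-Yorke chaotic at step-size $d_1$, while at step-size $d_2$ every orbit converges to $b^*$ or to an orbit of period two.
\end{proposition}

\begin{proof}
Let $\theta=d_1/d_2$, and let $\tau$ refer to $d_2$. Choose $\ell$ slightly above $1/\tau$, so that $\mu=\tau\ell-1$ satisfies $0<\mu<(1-\theta)(1-\ell)$. Let $r=\ell/(1-d_2)>\tau\ell$. For small $\delta>0$, define the map $g_2$ at step-size $d_2$ by the nodes
\[
(\ell,\tau\ell),\quad(1-\delta,\tau\ell),\quad(1+\delta,\ell),\quad(r,\ell).
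\]
Every orbit of $g_2$ enters $[\ell,\tau\ell]$, where $g_2^2$ is non-decreasing. This proves the claim for $d_2$.

The same distribution at step-size $d_1$ has the map $g_1(b)=(1-\theta)b+\theta g_2(b)$. Take $x=1-\delta$ and $y=1+\delta$. As $\delta\to0$,
\[
g_1(x)\to1+\theta\mu,\qquad g_1(y)\to1-\theta(1-\ell),\qquad g_1^2(y)\to1+\theta\mu-\theta(1-\theta)(1-\ell)<1 .
\]
So Lemma~\ref{lem:three} applies to $g_1$ for small $\delta$.
\end{proof}

\subsubsection{Chaos from Almost Every Starting Point}

Outside the window, $\ln b$ moves up by $A=\ln\tau$ or down by $B=-\ln(1-d)$. These two moves can cancel and let an orbit avoid the window forever.

\begin{definition}[Resonance]
The parameters are \emph{resonant} if $A/(A+B)$ is rational, with denominator $n$ in lowest terms, and $n\ln(r/\ell)<A+B$.
\end{definition}

For fixed $\lambda$, only countably many step-sizes can be resonant. If $\lambda\ge1$, no rational step-size is resonant. Indeed, if $d=i/j$ in lowest terms, resonance would give $(j+i)^u(j-i)^v=j^{u+v}$ for positive integers $u,v$. This is impossible because $j\ge2$ is coprime to $j\pm i$.

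We measure expansion by $\sigma(b)=|b\,g'(b)/g(b)|$. It equals $1$ outside the window, and
\begin{equation}\label{eq:chain}
|(g^n)'(b_0)|=\frac{b_n}{b_0}\prod_{t<n}\sigma(b_t).
\end{equation}
Derivatives are considered only along orbit segments that avoid $\ell$ and $r$.

\begin{lemma}\label{lem:expand}
Suppose that $0<\ell<r<\infty$ and that $g$ is $C^2$ with $g'<0$ on $[\ell,r]$. Suppose also that there are $C>0$ and $\Lambda>1$ such that $\prod_t\sigma(b_t)\ge C\Lambda^j$ for every orbit segment in $X$ with $j$ terms in the window. Then $g$ is observably chaotic if and only if the parameters are not resonant. In that case there are at most two limiting measures.
\end{lemma}

\begin{proof}
Suppose that the parameters are resonant. For all $b_0$ slightly below $\ell$, the set $\ln b_0+\frac{A+B}n\mathbb Z$ misses $[\ln\ell,\ln r]$. Both $A$ and $B$ are multiples of $(A+B)/n$, so $\ln b_t$ stays in this set. By \eqref{eq:chain}, an interval of starting points has Lyapunov exponent zero.

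Now suppose that they are not resonant. As long as an orbit avoids the window, $\ln b_t$ moves by the rotation $\xi\mapsto\xi+A$ of the circle $\mathbb R/(A+B)\mathbb Z$. There is an $n_0$ such that any $n_0$ consecutive points of a rotation orbit meet the closed arc $[\ln\ell,\ln r]$. For an irrational rotation this follows from minimality and compactness. For a rational one it follows from $n\ln(r/\ell)\ge A+B$.

Moreover, $\ln X\subset[\ln r-B,\ln\ell+A]$, and this interval meets no other translate of $[\ln\ell,\ln r]$ by a multiple of $A+B$. Hence every orbit in $X$ visits the window at least once in every $n_0$ steps. By \eqref{eq:chain},
\[
|(g^n)'|\ge(N/M)\,C\,\Lambda^{\lfloor n/n_0\rfloor}\quad\text{on }X.
\]
So Theorem~\ref{thm:acip} applies. Every orbit enters $X$, and preimages of null sets are null. Birkhoff's ergodic theorem therefore gives both limits for almost every $b_0$, and the exponent is at least $(\ln\Lambda)/n_0$.

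To count the measures, let $I$ be an interval in one of the supports. If no $g^n(I)$ had $\ell$ or $r$ in its interior, every $g^n$ would be monotone on $I$, and the length of $g^n(I)$ would be unbounded. Thus each support has $\ell$ or $r$ in its interior. Distinct ergodic measures are mutually singular, so the interiors are disjoint.
\end{proof}

\begin{theorem}\label{thm:observable}
Let $\lambda>1/2$ and $d\in(0,1)$. Suppose that $0<\ell<r<\infty$, and that $F$ has a $C^1$ density on $[\ell,r]$ satisfying
\[
\lambda d\,b f(b)>1+d\,h(b)\qquad\text{for all }b\in[\ell,r].
\]
Then the dynamics are observably chaotic if and only if the parameters are not resonant.
\end{theorem}

\begin{proof}
On the window, $bg'(b)/g(b)=1-2\lambda d\,bf(b)/(1+dh(b))<-1$. Apply Lemma~\ref{lem:expand} with $C=1$ and $\Lambda=\min_{[\ell,r]}\sigma$.
\end{proof}

For instance, take any positive $C^1$ density $f_0$ on $[0,1]$ and rescale it to $[L,L+w]$. The hypothesis holds as soon as $w<\lambda dL\min f_0/(1+d)$.

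\subsection{The Bifurcation Diagram for Uniform Valuations}

Let $F$ be uniform on $[L,U]$, with $0\le L<U$. Then $\eta=2\lambda U/(U-L)-1$. Just beyond the convergence threshold the map contracts on part of the window, so Theorem~\ref{thm:observable} does not apply there. We close this gap by following the order in which an orbit visits the different branches.

\begin{theorem}\label{thm:uniform}
Let $F$ be uniform, $\lambda>1/2$ and $0<d\le3/10$. Put $a=d\eta$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $a\le2$, every orbit converges to $b^*$.
\item If $2<a\le\tau+1/\tau$, there is a unique orbit of period two, and all but countably many orbits converge to it.
\item If $a>\tau+1/\tau$, the dynamics are observably chaotic, with at most two limiting measures, if and only if the parameters are not resonant.
\item If $\lambda\ge1$, the dynamics are Li-Yorke chaotic if and only if $a\ge\dfrac{1-d^2}d+\dfrac1{1-d^2}$.
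\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:elastic}. Assume from now on that $a>2$, and normalize $b^*=1$. The window is given by $\ell=1-\alpha/a$ and $r=1+d/a$. On it, $g$ equals $Q(b)=b(1+a-ab)$. Writing $z(b)=g(b)/b$, on the window we have
\[
Q'(b)=2z(b)-a-1<0,\qquad \sigma(b)=\frac{a+1}{z(b)}-2 .
\]
So $\sigma$ is increasing there, and Lemma~\ref{lem:trap} applies with $M=1+\alpha(a-\tau)/a$. Direct calculation gives
\begin{equation}\label{eq:facts}
Q(r)<\ell,\qquad M>r\iff\alpha(a-\tau)>d,\qquad Q(M)\ge\ell\iff a\le\tau+1/\tau .
\end{equation}
If $a\le2+\alpha$, then $M\le1+\alpha/a\le r$. Note also that $\tau+1/\tau<2+\alpha$.

\medskip\noindent\emph{Part (ii).} By \eqref{eq:facts}, $X=[Q(M),M]$ lies in the window. So $g^2=Q^2$ is increasing on $X$, and each of its orbits converges to a root of the quartic $Q^2(b)-b$. Apart from $0$ and $1$, the roots form at most one orbit of period two. Since $|Q'(1)|=a-1>1$, an orbit converges to $1$ only if it lands on $1$. There are only countably many such orbits, because $g$ is finite-to-one.

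\medskip\noindent\emph{Part (iii).} We verify the hypothesis of Lemma~\ref{lem:expand} in three ranges of $a$. Put $k=a-1$. For $x\in[\ell,1]$, let $u=a(1-x)\in[0,\alpha]$, and let $\hat x\in[1,r)$ be the solution of $Q(\hat x)=x$. Then
\begin{equation}\label{eq:slopes}
|Q'(x)|=k-2u,\qquad |Q'(\hat x)|=\sqrt{k^2+4u}.
\end{equation}

\smallskip\noindent\textbf{Case 1: $a>2+3\alpha$.} Here $\sigma\ge\sigma(\ell)=(a+1)/\tau-2>1$ on the whole window.

\smallskip\noindent\textbf{Case 2: $2+\alpha<a\le2+3\alpha$.} A point of the window has $\sigma>1$ exactly when it exceeds $x_1=2(a+1)/(3a)$, and $\ell\le x_1<1$. We pair each visit to the contracting part with the preceding visit to the window.

First, we claim that
\begin{equation}\label{eq:pair}
\sigma(x)\sigma(\hat x)>1\qquad\text{for all }x\in[\ell,1].
\end{equation}
We have $z(x)=1+u$ and, since $a<3$, $z(\hat x)=x/\hat x\le x\le1-u/3$. Also $k>1+u$. Hence $k-2u>1-u$ and $k^2+4u>1+6u+u^2\ge(1+7u/3)^2$, where the last step uses $u\le3/10$. By \eqref{eq:slopes},
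\[
\sigma(x)\sigma(\hat x)>\frac{(1-u)(1+7u/3)}{(1+u)(1-u/3)}\ge1,
\]
because the numerator exceeds the denominator by $\frac23u(1-3u)\ge0$.

Second, we claim that $M>r$ implies $\tau(1-d)r>x_1$. In that case $d<\alpha(a-\tau)\le\alpha(1+2\alpha)$. This forces $\alpha\ge0.7d$, since otherwise $\alpha(1+2\alpha)<0.7\cdot1.42\,d<d$. Moreover $a>\tau+d/\alpha\ge2+d$, because $(1-\alpha)(d-\alpha)\ge0$. Therefore
\[
\frac{\tau(1-d)r}{x_1}=\frac32\,\tau(1-d)\,\frac{a+d}{a+1}\ge\frac{3\tau(1-d^2)}{3+d}>1 .
\]
The last inequality holds because $3\alpha(1-d^2)\ge1.911\,d>d+3d^2$.

Fix $x_2\in(x_1,1)$, with $x_2<\tau(1-d)r$ if $M>r$. Consider an orbit in $X$ that visits a point $x\in[\ell,x_2]$, and let $y$ be its preceding visit to the window, if there is one.

Suppose that $y\le1$. Then $g(y)\ge1>x$, so $g(y)$ is outside the window. Hence $M>r$, $N=(1-d)r$, and the immediate predecessor of $x$ is outside the window. If that predecessor is below $\ell$, then $x\ge\tau N>x_2$. If it is above $r$, then $x\le(1-d)M<\ell$. Both are impossible.

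So $y>1$. Either $g(y)=x$ or $g(y)<\ell$, and in both cases $y\ge\hat x$. Thus $\sigma(y)\sigma(x)\ge\sigma(\hat x)\sigma(x)$, which exceeds $1$ uniformly by \eqref{eq:pair} and compactness. These pairs of visits are disjoint. Every other visit to the window, except possibly the first, has $\sigma\ge\sigma(x_2)>1$. This gives the required bound.

\smallskip\noindent\textbf{Case 3: $\tau+1/\tau<a\le2+\alpha$.} Now $M\le r$ and $Q(M)<\ell$. Let $c=\hat\ell\in(1,M)$, $\delta=M-c$ and $G=g^2$. Then $G=Q^2$ increases on $[1,c]$, $G=\tau Q$ decreases on $[c,M]$, and $G(c)=M$. Furthermore,
\[
G(M)\ge\tau Q(1+\alpha/a)=(1-\alpha^2)(1+\alpha/a)>1,
\]
since $a\alpha\le0.69<1-\alpha^2$. So $G$ maps $[1,M]$ into itself, and $g$ maps $[N,1]$ into $[1,M]$. As $|g'|$ is bounded away from zero, by \eqref{eq:chain} it suffices to prove $|(G^n)'|\ge C\Lambda^n$ on $[1,M]$ for some $C>0$ and $\Lambda>1$.

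Let $K=\tau\sqrt{k^2+4\alpha}>1$. On $[c,M]$ we have $K\le|G'|\le\tau(k+2\alpha)\le\tau(1+3\alpha)<3$. In particular, $G(M)>c-2\delta$. On $[1,c]$, \eqref{eq:slopes} gives
\[
G'(y)=\psi(u):=(k-2u)\sqrt{k^2+4u},
\]
where $u=a(1-Q(y))$ increases from $0$ to $\alpha$. The function $\psi$ is log-concave and $\psi(0)=k^2>1$. If $\psi(\alpha)>1$, then $\inf|G'|>1$ and we are done.

Otherwise there is a $c_1\in(1,c]$ with $G'>1$ on $[1,c_1)$ and $\psi(\alpha)\le G'\le1$ on $[c_1,c]$. It follows that $G(y)>y$ on $(1,c]$, and that $G(y)-y\ge G(c)-c=\delta$ on $[c_1,c]$. Call a visit to $[c,M]$, together with the subsequent stay in $[1,c)$, an \emph{excursion}. Such a stay is increasing and starts above $c-2\delta$, so it has at most two terms in $[c_1,c)$. The derivative over an excursion is therefore at least $K\psi(\alpha)^2$ in absolute value.

Both $K$ and $\psi(\alpha)$ increase with $k$. At $k=\tau+1/\tau-1$ they equal $\tau(1+s)$ and $1-s^2$, where $s=\tau-1/\tau$. Hence
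\[
K\psi(\alpha)^2\ge\tau(1+s)^3(1-s)^2 .
\]
The logarithm of the right-hand side is concave in $s\in[0,1)$, because $\ln\tau=\operatorname{arsinh}(s/2)$. It vanishes at $s=0$. It is positive at $\tau=13/10$, where the product is $1.3\cdot199^3\cdot61^2/130^5>1.02$. So $K\psi(\alpha)^2>1$ for all $0<\alpha\le3/10$.

Finally, choose $c_0\in(1,\min\{c_1,G(M)\})$ with $G'\ge k$ on $[1,c_0]$. The interval $[c_0,M]$ is $G$-invariant. In it, the time needed to reach $[c,M]$ is bounded, since $G(y)-y$ has a positive minimum on $[c_0,c]$. So an orbit segment consists of steps with $G'\ge k>1$, excursions of bounded length, and a bounded number of other steps. This proves the exponential bound.

\medskip\noindent\emph{Part (iv).} By (i), we may still assume $a>2$. Let $\theta=1-d^2$ and $w=g^2(r)=\theta r$. Since $1/\theta\le\tau$, the condition $g(w)\ge r$ is equivalent to $1+a(1-w)\ge1/\theta$. This rearranges to the stated bound on $a$. If it holds, Lemma~\ref{lem:three} applies with $x=w$ and $y=r$.

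Conversely, suppose that there is an orbit of period three. It lies in $X$. We have $g<1$ on $(1,M]$, because $(1-d)M<1$. So the orbit has exactly one point $y>1$. Its other points are $g(y)$ and $x=g^2(y)<1$, with $g(x)=y$. As $g\ge1$ on $[\ell,1]$, we get $g(y)<\ell$ and $x=\tau g(y)\ge w$. There are three possibilities.
\begin{itemize}[leftmargin=*,nosep]
\item If $y\ge r$, then $z(w)\ge z(x)=1/\theta$.
\item If $w\le\ell$, then $z(w)=\tau\ge1/\theta$.
\item If $y<r$ and $w>\ell$, then $w<1$ gives $a>\theta/d>3$, so $Q'<-1$ on the window. Hence $g(w)-y=Q(w)-Q(x)\ge x-w=\tau(Q(y)-Q(r))\ge r-y$.
\end{itemize}
In each case $g(w)\ge r$.
\end{proof}

\begin{example}
Let $d=1/8$ and $\lambda\ge1$. There is no resonance, and Theorem~\ref{thm:uniform} covers every uniform distribution.
\begin{center}
\begin{tabular}{ll}
\toprule
Elasticity & Long-run behavior\\
\midrule
$\eta\le16$ & convergence to $b^*$\\
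$16<\eta\le145/9$ & attracting orbit of period two\\
$145/9<\eta<4481/63$ & observable chaos, no orbit of period three\\
$\eta\ge4481/63\approx71.13$ & observable chaos, orbits of all periods\\
\bottomrule
\end{tabular}
\end{center}
There is a single period doubling before the onset of chaos, and the resulting cycle is stable over less than one percent of the threshold value of $\eta$. This accounts for the abrupt transition seen in \cite{source}.

That paper also compares valuations on $[200,220]$ at $\lambda=2$ and $\lambda=5$, and finds period three only in the second case. The elasticities are $43$ and $109$, in agreement with the table. Both markets are in fact chaotic from almost every starting fee.
\end{example}

\begin{remark}
Part (i) holds for all $d\in(0,1)$ by Theorem~\ref{thm:elastic}, and so does part (iii) in the range $a>2+3\alpha$, by Theorem~\ref{thm:observable}. In the remaining strip some bound on $d$ is necessary. The cycle in (ii) has multiplier $5-a^2$, so it is unstable when $\sqrt6<a\le\tau+1/\tau$, which can happen for $d$ close to $1$. We do not claim that $3/10$ is the largest possible bound.
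\end{remark}

\section{Conclusions}

In the non-atomic model, convergence of the base fee has an exact step-size threshold for every distribution and demand level. For most standard distributions a single number, the elasticity at equilibrium, determines that threshold. Chaos has no such threshold in general, but an optimal bound on the concentration of valuations guarantees it. For uniform valuations at Ethereum's step-size, typical trajectories become chaotic almost as soon as convergence is lost.

We have not classified uniform valuations in the strip $2<d\eta\le2+3\alpha$ for $d>3/10$. Our results also do not address random arrivals, or users who wait in the transaction pool. It would be useful to know how much of the picture survives in those settings.

\end{document}
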